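\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Metastability and resistances in series]
{Metastable states, soft capacities\\ and resistances in series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp estimates of Bianchi and Gaudilli\`ere
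on the mean exit time, mean transition time and relaxation time of a finite
reversible Markov chain. By splitting the inverse of their
$(\kappa,\lambda)$-capacity into resistances in series, we reduce all these
estimates to a term-by-term comparison of Rayleigh quotients. The bounds
obtained are slightly stronger than the original ones, and the argument also
covers overlapping sets. We derive the asymptotic exponential laws and local
thermalization from one eigenfunction expansion.
\end{abstract}

\maketitle

\section{Metastability after Bianchi and Gaudilli\`ere}

\subsection{The phenomenon and the theorem}

For Penrose and Lebowitz~\cite{LP}, a metastable state is a single phase
that the system is slow to leave and unlikely to find again. A supercooled
liquid is the usual example. For a Markov chain with equilibrium $\mu$, this
phase is represented by a set $\cR$ of configurations. A first step into the
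complement $\cS$ need not be a true escape, since the chain may turn back at
once. Bianchi and Gaudilli\`ere~\cite{BG} therefore kill the chain at rate
$\lambda$ in $\cS$, and define the transition time as the time spent in $\cR$
before the killing. They also attach to $(\cR,\cS)$ a capacity
$C_\kappa^\lambda$ with soft boundary conditions.

Their main result concerns reversible chains that relax inside $\cR$ and
inside $\cS$ much faster than they leave $\cR$. For $\kappa$ and $\lambda$
between these two scales,
\[
 \text{mean transition time}\sim\frac{\mu(\cR)}{C_\kappa^\lambda},
 \qquad
 \text{relaxation time}\sim\frac{\mu(\cR)\mu(\cS)}{C_\kappa^\lambda},
\]
and the first formula with $\lambda=\infty$ gives the mean exit time. With
explicit error terms, these are Theorems 2.9, 2.10 and 2.18 of~\cite{BG}.
They come with asymptotic exponential laws for the exit and transition times
(Theorems 2.6 and 2.17). We reprove all of this without using any result
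of~\cite{BG}. We also recover local thermalization (Theorem 2.16), with a
different constant in one tail bound. We do not revisit their mixing time
theorem or their examples.

\subsection{A short review}

Exponential laws are central to the pathwise approach~\cite{CGOV}, and
capacities to the potential-theoretic one~\cite{BEGK}. Aldous and
Brown~\cite{AB} had earlier controlled exit laws of reversible chains through
quasi-stationary measures. Other routes to metastability, with different
hypotheses and conclusions, are found in~\cite{BL,FMNSS,SS,LMS}.

In~\cite{BG} the three capacity estimates are proved as six separate
inequalities. The proofs use auxiliary chains on enlarged networks, the
harmonic-measure formula for mean hitting times, the probabilistic form of the
equilibrium potential, the closeness of quasi-stationary and restricted
measures, and a second quasi-stationary measure on the whole space.

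The simplest earlier treatment we know is by Bianchi, Gaudilli\`ere and
Milanesi~\cite{BGM}. It allows $\cR$ and $\cS$ to overlap, simplifies several
steps, and improves the upper bound on the transition rate. According to the
account in its first section, on which our comparison rests, it still builds
on the theory of soft measures from~\cite{BG}, and reaches the mean transition
time through them. Our proof of the capacity estimates uses none of the tools
listed above. It also gives the first main theorem of~\cite{BGM}
(Section~\ref{overlap}).

\subsection{The starting idea}

The capacity penalizes the distance of a function to $1$ on $\cR$. This
squared distance is the sum of a squared bias and a variance. The bias acts as
a resistor in series with the rest of the network, so it can be removed
exactly. What remains is a Rayleigh quotient. For three nonnegative quadratic
forms $B$, $W$ and $\cE$ we shall find
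\begin{equation}\label{three}
 \frac{\mu(\cR)}{C_\kappa^\lambda}-\frac1\kappa=\sup\frac{B}{\cE+\kappa W},
 \qquad
 \EE_{\mu_\cR}[\tau]=\sup\frac{B}{\cE},
 \qquad
 \EE_{\mu^*}[\tau]=\sup\frac{B+W}{\cE}.
\end{equation}
Here $\tau$ is the transition time, $\mu_\cR$ the restricted ensemble and
$\mu^*$ the soft measure. The three quotients are visibly in increasing order.
They are close to each other because $W$ is a local variance, which the local
Poincar\'e inequality makes small compared with $\cE$. The relaxation time is
treated in the same way.

Several ingredients are borrowed. The term $1/\kappa$ is already isolated
in~\cite[Section 5.1]{BG}, where the remainder is a mean hitting time from a
harmonic measure. Our contribution is to write the remainder as a Rayleigh
quotient, which gives the upper and lower bounds together. The last display of
Section~\ref{p_gap} is essentially the proof of the Poincar\'e inequality
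of~\cite{BG}. Splitting a variance into local variances and a mean difference
is a standard device~\cite{JSTV,CM,MS}. The spectral arguments of
Section~\ref{p_law} are classical; compare~\cite{AB,DM}.

\section{Model and results}

\subsection{Transition times and soft measures}

Let $p$ be an irreducible stochastic matrix on a finite set $\cX$, reversible
for the probability measure $\mu$. Let $X$ be the continuous-time chain with
generator $\cL=p-I$. Its Dirichlet form and relaxation time are
\[
 \cD(f)=\frac12\sum_{x,y}\mu(x)p(x,y)[f(x)-f(y)]^2,
 \qquad
 \frac1\gamma=\sup_{f\text{ nonconstant}}\frac{\Var_\mu(f)}{\cD(f)}.
\]
Fix a partition $\cX=\cR\cup\cS$ into sets with at least two points. Write
$\mu_\cR=\mu(\cdot\,|\,\cR)$, and $\langle\cdot,\cdot\rangle_\cR$ for the
scalar product of $\ell^2(\mu_\cR)$. The chain restricted to $\cR$ is obtained
by suppressing the jumps out of $\cR$. We assume it irreducible and call its
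spectral gap $\gamma_\cR$. The same assumption and notation apply to $\cS$.

Let $\ell_\cR(t)$ be the time spent in $\cR$ up to time $t$, let
$\ell_\cR^{-1}$ be its right-continuous inverse, and let $\tau_\cR$ be the
hitting time of $\cR$. For $\lambda\in[0,\infty]$ let $\sigma_\lambda$ be an
independent exponential time of rate $\lambda$, with $\sigma_0=\infty$ and
$\sigma_\infty=0$. The \emph{transition time} and the trace on $\cR$ are
\[
 \tau_{\cS,\lambda}=\ell_\cR\bigl(\ell_\cS^{-1}(\sigma_\lambda)\bigr),
 \qquad Y=X\circ\ell_\cR^{-1}.
\]
By the strong Markov property and the lack of memory of $\sigma_\lambda$, the
process $Y$ killed at $\tau_{\cS,\lambda}$ is updated at rate one according to
the sub-Markovian kernel
\[
 p^*_{\cR,\lambda}(x,y)=\sum_{z\in\cX}p(x,z)\,
 \PP_z\bigl(X(\tau_\cR)=y,\ \tau_\cR\le\sigma_\lambda\bigr),
 \qquad x,y\in\cR.
\]
With $A=I-p^*_{\cR,\lambda}$, this means that
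$\PP_x(Y(t)=y,\ \tau_{\cS,\lambda}>t)=e^{-tA}(x,y)$.

The kernel $p^*_{\cR,\lambda}$ dominates $p$ on $\cR\times\cR$, so it is
irreducible. Let $1-\phi^*_{\cR,\lambda}$ be its Perron--Frobenius eigenvalue.
The \emph{soft measure} $\mu^*_{\cR,\lambda}$ is the corresponding left
eigenvector, normalized to be a probability. Started from it,
$\tau_{\cS,\lambda}$ is exponential with mean $1/\phi^*_{\cR,\lambda}$. For
$\lambda=\infty$ we get the exit time from $\cR$, the usual quasi-stationary
measure, and its exit rate $\phi^*_\cR$. Set
\[
 \cE(f)=\cD(f)+\lambda\sum_{x\in\cS}\mu(x)f(x)^2 .
\]
When $\lambda=\infty$, only functions vanishing on $\cS$ are admitted, and
$\cE=\cD$. We need the usual variational principle for a trace process.

\begin{lemma}\label{trace}
The operator $A$ is self-adjoint on $\ell^2(\mu_\cR)$, and
\begin{equation}\label{phi}
 \phi^*_{\cR,\lambda}=\min_{f|_\cR\ne0}
 \frac{\cE(f)}{\sum_{x\in\cR}\mu(x)f(x)^2}.
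\end{equation}
In particular $\phi^*_{\cR,\lambda}\le\phi^*_\cR$.
\end{lemma}
\begin{proof}See Section~\ref{p_trace}.\end{proof}

\subsection{Capacities, mean times and the relaxation time}

The $(\kappa,\lambda)$-capacity between $\cR$ and $\cS$ is
\begin{equation}\label{cap}
 C_\kappa^\lambda=\min_f\Bigl(\cE(f)+\kappa\sum_{x\in\cR}\mu(x)[f(x)-1]^2\Bigr).
\end{equation}
For $\kappa=\infty$ the last term is replaced by the constraint $f|_\cR=1$.
Here is the main theorem. It has no smallness hypothesis. As in~\cite{BG},
factors that should be thought of as close to $1$ are written in curly
brackets.

\begin{theorem}[Exit, transition and relaxation times]\label{main}
Let $0<\kappa<\infty$ and $0<\lambda\le\infty$. Then
\begin{equation}\label{main1}
 \frac{\mu(\cR)}{C_\kappa^\lambda}
 \le\frac1\kappa+\EE_{\mu_\cR}[\tau_{\cS,\lambda}]
 \le\frac1\kappa+\frac1{\phi^*_{\cR,\lambda}}
 \le\frac{\mu(\cR)}{C_\kappa^\lambda}\Bigl\{1+\frac\kappa{\gamma_\cR}\Bigr\}.
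\end{equation}
If $\lambda<\infty$, the number
$r=\mu(\cR)\mu(\cS)/C_\kappa^\lambda-\mu(\cS)/\kappa-\mu(\cR)/\lambda$
is positive, and
\begin{equation}\label{main2}
 r\le\frac1\gamma\le
 r+\max\Bigl(\frac{1+\kappa r}{\gamma_\cR},\frac{1+\lambda r}{\gamma_\cS}\Bigr).
\end{equation}
\end{theorem}
\begin{proof}See Sections~\ref{p_mean} and~\ref{p_gap}.\end{proof}

For the comparison with~\cite{BG}, put
\[
 c=\frac{C_\kappa^\lambda}{\mu(\cR)},\qquad
 \phi_\kappa^\lambda=\frac{C_\kappa^\lambda}{\mu(\cR)\mu(\cS)},\qquad
 M=\max\Bigl(\frac{\kappa+\phi_\kappa^\lambda}{\gamma_\cR},
 \frac{\lambda+\phi_\kappa^\lambda}{\gamma_\cS}\Bigr).
\]

\begin{corollary}\label{cor}
Under the same hypotheses, with $\lambda<\infty$ in the second line,
\begin{gather}
 c\Bigl\{1-\frac\kappa{\gamma_\cR}\Bigr\}\le\phi^*_{\cR,\lambda}
 \le c\Bigl\{1+\frac{\phi^*_{\cR,\lambda}}\kappa\Bigr\}
 \le c\Bigl\{1-\frac c\kappa\Bigr\}^{-1},\label{cor1}\\
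 \frac1{\phi_\kappa^\lambda}\Bigl\{1-\frac{C_\kappa^\infty}{\kappa\mu(\cR)}
 -\frac{C_\infty^\lambda}{\lambda\mu(\cS)}\Bigr\}
 \le\frac1\gamma\le\frac1{\phi_\kappa^\lambda}\{1+M\}.\label{cor2}
\end{gather}
\end{corollary}
\begin{proof}See Section~\ref{p_cor}.\end{proof}

\begin{remarks}\leavevmode
\begin{itemize}
\item[i)] Theorem 2.9 of~\cite{BG} states that, for $\lambda=\infty$,
\[
 c\{1-\phi^*_\cR/\gamma_\cR-\kappa/\gamma_\cR\}\le\phi^*_\cR\le c\{1-c/\kappa\}^{-2}.
\]
Their Theorem 2.18 states that, with $\phi=\phi^*_{\cR,\lambda}$,
$\zeta_\cR=\min\mu_\cR$ and $\eps$ as defined below,
\[
 c\Bigl\{1-\frac{2\phi}{\lambda\mu(\cS)}\Bigr\}\{1-M\}\le\phi
 \le c\Bigl\{1+\eps+\eps\ln\frac1{\eps\zeta_\cR}+\frac\phi\kappa\Bigr\}.
\]
Both follow from~\eqref{cor1}, since $M\ge\kappa/\gamma_\cR$. Their
Theorem 2.10 is~\eqref{cor2} with the first bracket squared, which is weaker.
In these three statements the logarithm and the brackets in the lower bounds
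must be read as positive parts. Otherwise, for instance, the lower bound on
$1/\gamma$ would diverge as $\kappa,\lambda\to0$.
\item[ii)] Consider a regime where
\begin{equation}\label{regime}
 \mu(\cR)\le\mu(\cS),\qquad \phi^*_\cR\ll\kappa\ll\gamma_\cR,\qquad
 \phi^*_\cR\ll\lambda\ll\gamma_\cS.
\end{equation}
As $\phi^*_{\cR,\lambda}\le\phi^*_\cR$, \eqref{main1} shows that
$\mu(\cR)/C_\kappa^\lambda\gg1/\kappa+1/\lambda$. The terms in $1/\kappa$ and
$1/\lambda$ in Theorem~\ref{main} are therefore negligible, also when $\cR$
and $\cS$ are exchanged. The mean exit, transition and return times and the
relaxation time thus satisfy
\[
 \frac1{\phi^*_\cR}\sim\frac{\mu(\cR)}{C_\kappa^\infty},\quad
 \frac1{\phi^*_{\cR,\lambda}}\sim\frac{\mu(\cR)}{C_\kappa^\lambda},\quad
 \frac1{\phi^*_{\cS,\kappa}}\sim\frac{\mu(\cS)}{C_\kappa^\lambda},\quad
 \frac1\gamma\sim\frac{\mu(\cR)\mu(\cS)}{C_\kappa^\lambda}.
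\]
\end{itemize}
\end{remarks}

\subsection{Exponential laws and local thermalization}

Let $\gamma_{\cR,\lambda}$ be the spectral gap of the chain on $\cR$ with jump
rates $p^*_{\cR,\lambda}(x,y)$, $x\ne y$. It is at least $\gamma_\cR$, since
$p^*_{\cR,\lambda}\ge p$. We abbreviate $\tau=\tau_{\cS,\lambda}$,
$\phi=\phi^*_{\cR,\lambda}$, $\mu^*=\mu^*_{\cR,\lambda}$, and set
\[
 \eps=\frac\phi{\gamma_{\cR,\lambda}},\quad
 h=\frac{\mu^*}{\mu_\cR},\quad
 \zeta^*=\min_{\cR}\mu_\cR h^2,\quad
 T_{\delta,\cR,\lambda}=\frac1{(1-\eps)\gamma_{\cR,\lambda}}
 \ln\frac{2+\delta}{\delta(1-\eps)\zeta^*}.
\]

\begin{theorem}[Exit and transition laws]\label{law}
Let $\lambda\in[0,\infty]$ and $\delta\in(0,1)$, and suppose $\eps<1$.
\begin{itemize}
\item[i)] $\Var_{\mu_\cR}(h)\le\eps/(1-\eps)$, and
$\{1-\eps\}e^{-\phi t}\le\PP_{\mu_\cR}(\tau>t)\le e^{-\phi t}$ for all $t\ge0$.
\item[ii)] For all $x,y\in\cR$ and $t>T_{\delta,\cR,\lambda}$,
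\[
 \Bigl|\frac{\PP_x(Y(t)=y\,|\,\tau>t)}{\mu^*(y)}-1\Bigr|<\delta.
\]
\item[iii)] For every probability $\nu$ on $\cR$ and all
$t\ge T>T_{\delta,\cR,\lambda}$,
\[
 \{1-\delta\}e^{-\phi(t-T)}\le\frac{\PP_\nu(\tau>t)}{\PP_\nu(\tau>T)}
 \le\{1+\delta\}e^{-\phi(t-T)}.
\]
\end{itemize}
\end{theorem}
\begin{proof}See Section~\ref{p_law}.\end{proof}

\begin{remark}
In~\cite{BG} it is assumed that $\eps<1/3$, and the threshold is
\[
 T^*_\delta=\frac L{\gamma_{\cR,\lambda}}
 \Bigl\{\Bigl(1+\sqrt{\tfrac\eps{1-\eps}}\Bigr)\frac{1-\eps}{1-3\eps}\Bigr\},
 \qquad L=\ln\frac2{\delta(1-\delta)\zeta^*}.
\]
This exceeds $T_{\delta,\cR,\lambda}$. Indeed $\min h\le1$ gives $\zeta^*\le1$
and $L>1$, while $2+\delta<\frac2{1-\delta}$,
$\ln\frac1{1-\eps}\le\frac\eps{1-\eps}\le\sqrt{\frac\eps{1-\eps}}$ and
$1-3\eps\le(1-\eps)^2$. Hence ii) contains their Theorem 2.4 and its soft
version. Part iii), with $\delta=\eps$ and $T=T^*_\eps$, is the exponential
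law of their Theorems 2.6 and 2.17. Part i) gives
$\PP_{\mu_\cR}(\tau\le T)\le\eps+\phi T$. This contains their Lemma 2.7,
because $\eps\le\frac12\sqrt{\eps/(1-\eps)}$.
\end{remark}

Now let $0<\kappa,\lambda<\infty$. Given $X$, place Poisson marks
$\tau_1<\tau_2<\cdots$ on the time axis, at rate $\kappa$ while $X\in\cR$ and
at rate $\lambda$ while $X\in\cS$. Put $\tau_0=0$. Assume $\eps<1$ for both
$(\cR,\lambda)$ and $(\cS,\kappa)$, and fix
$T_\cR\ge T_{\delta,\cR,\lambda}$ and $T_\cS\ge T_{\delta,\cS,\kappa}$. Call
$\tau_i$ \emph{good} if $X(\tau_i)\in\cR$ and
$\ell_\cR(\tau_i)-\ell_\cR(\tau_{i-1})>T_\cR$, or if the same holds with $\cS$
in place of $\cR$. Let $\tau_\delta$ be the first good mark.

\begin{theorem}[Local thermalization]\label{therm}
For every probability $\nu$ on $\cX$ and every $y\in\cR$,
\[
 \Bigl|\frac{\PP_\nu(X(\tau_\delta)=y\,|\,X(\tau_\delta)\in\cR)}
 {\mu^*_{\cR,\lambda}(y)}-1\Bigr|<\delta,
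\]
and likewise for $\cS$ and $\mu^*_{\cS,\kappa}$. If
$\xi=\kappa T_\cR+\lambda T_\cS<1$, then
$\PP_\nu(\tau_\delta>t)\le e^{-(\kappa\wedge\lambda)t}\{1-\xi\}^{-1}$.
\end{theorem}
\begin{proof}See Section~\ref{p_therm}.\end{proof}

\begin{remark}
The tail bound in~\cite[Theorem 2.16]{BG} has the slower rate
$(1/\kappa+1/\lambda)^{-1}$, and has
$\xi'=\max(e^{\kappa T_\cR},e^{\lambda T_\cS})-1$ in place of $\xi$. We do not
recover that exact prefactor. Since $\xi\le2\xi'$, ours tends to $1$ whenever
theirs does.
\end{remark}

\section{Working with Rayleigh quotients}

Write $W_\cR(f)=\mu(\cR)\Var_{\mu_\cR}(f)$, and define $W_\cS$ likewise. We use
three elementary facts. The first is the bias--variance identity, valid also
on $\cS$:
\begin{equation}\label{bias}
 \sum_{x\in\cR}\mu(x)[f(x)-t]^2=\mu(\cR)[\mu_\cR(f)-t]^2+W_\cR(f).
\end{equation}
The second is the sum of the two local Poincar\'e inequalities, which involve
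disjoint sets of edges:
\begin{equation}\label{local}
 \gamma_\cR W_\cR(f)+\gamma_\cS W_\cS(f)\le\cD(f).
\end{equation}
The third is the rule for resistances $\rho_i>0$ in series, a case of the
Cauchy--Schwarz inequality:
\begin{equation}\label{series}
 \min\Bigl\{\sum_i x_i^2/\rho_i:\ \sum_i x_i=1\Bigr\}=\Bigl(\sum_i\rho_i\Bigr)^{-1}.
\end{equation}
We also write $\cE(f,f')$ for the symmetric bilinear form associated with
$\cE$. It equals $\sum_x\mu(x)f(x)(-\cL f'+\lambda\one_\cS f')(x)$, the sum
being restricted to $\cR$ when $\lambda=\infty$.

\subsection{Proof of Lemma~\ref{trace}}\label{p_trace}

Extend $g:\cR\to\mathbb R$ to $\cX$ by
$\bar g(x)=\EE_x[g(X(\tau_\cR));\,\tau_\cR\le\sigma_\lambda]$. On $\cR$ we have
$-\cL\bar g=Ag$, by the definition of $p^*_{\cR,\lambda}$. On $\cS$ we have
$\cL\bar g=\lambda\bar g$ by conditioning on the first step, or $\bar g=0$ if
$\lambda=\infty$. Hence, for every admitted $f$,
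\[
 \cE(f,\bar g)=\mu(\cR)\langle f|_\cR,Ag\rangle_\cR.
\]
Taking for $f$ the extension of a second function shows that $A$ is
self-adjoint. If $f|_\cR=g$, then $\cE(f-\bar g,\bar g)=0$, so
$\cE(f)\ge\cE(\bar g)=\mu(\cR)\langle g,Ag\rangle_\cR$. Thus~\eqref{phi} is the
Rayleigh principle for the smallest eigenvalue of $A$. Restricting it to
functions that vanish on $\cS$ gives $\phi^*_{\cR,\lambda}\le\phi^*_\cR$.\qed

\subsection{Proof of the mean time estimates in Theorem~\ref{main}}\label{p_mean}

The form $\cE$ is positive definite because $\lambda>0$. Let
\[
 B(f)=\mu(\cR)\mu_\cR(f)^2,\qquad
 s=\sup_{f\ne0}\frac{B(f)}{\cE(f)+\kappa W_\cR(f)}\in(0,\infty).
\]
By homogeneity, the infimum of $\cE+\kappa W_\cR$ under the constraint
$\mu_\cR(f)=a$ is $\mu(\cR)a^2/s$. So~\eqref{cap} and~\eqref{bias} give
$C_\kappa^\lambda/\mu(\cR)=\min_a\,[a^2/s+\kappa(1-a)^2]$. By~\eqref{series},
\begin{equation}\label{id}
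 \frac{\mu(\cR)}{C_\kappa^\lambda}=\frac1\kappa+s.
\end{equation}

The function $m(x)=\EE_x[\tau_{\cS,\lambda}]$ solves
$-\cL m+\lambda\one_\cS m=\one_\cR$; for $\lambda=\infty$, read $-\cL m=1$ on
$\cR$ and $m=0$ on $\cS$. Thus $\cE(f,m)=\mu(\cR)\mu_\cR(f)$, and
Cauchy--Schwarz gives $\sup B/\cE=\cE(m)/\mu(\cR)=\mu_\cR(m)$. Also
$1/\phi^*_{\cR,\lambda}=\sup(B+W_\cR)/\cE$, by~\eqref{phi} and~\eqref{bias}.
These are the three formulas~\eqref{three}, and the first two inequalities
of~\eqref{main1} follow.

For the last one, the definition of $s$ and~\eqref{local} give
\[
 B+W_\cR\le s\,\cE+(1+\kappa s)W_\cR
 \le\Bigl(s+\frac{1+\kappa s}{\gamma_\cR}\Bigr)\cE.
\]
Therefore
$1/\kappa+1/\phi^*_{\cR,\lambda}\le(1/\kappa+s)\{1+\kappa/\gamma_\cR\}$.\qed

\subsection{Proof of the relaxation time estimates in Theorem~\ref{main}}\label{p_gap}

This time let
\[
 B(f)=\mu(\cR)\mu(\cS)[\mu_\cR(f)-\mu_\cS(f)]^2,\qquad
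 s=\sup_{f\text{ nonconstant}}
 \frac{B(f)}{\cD(f)+\kappa W_\cR(f)+\lambda W_\cS(f)}\in(0,\infty).
\]
The denominator is quadratic and is unchanged when a constant is added to $f$.
Its infimum under the constraints $\mu_\cR(f)=a$, $\mu_\cS(f)=b$ is therefore
$\mu(\cR)\mu(\cS)(a-b)^2/s$. By~\eqref{cap} and~\eqref{bias},
\[
 \frac{C_\kappa^\lambda}{\mu(\cR)\mu(\cS)}
 =\min_{a,b}\Bigl[\frac{\kappa(1-a)^2}{\mu(\cS)}+\frac{(a-b)^2}s
 +\frac{\lambda b^2}{\mu(\cR)}\Bigr],
\]
and~\eqref{series} says that $s=r$.

Now $\Var_\mu=B+W_\cR+W_\cS$. The quotient defining $1/\gamma$ thus has a
larger numerator and a smaller denominator than the one defining $r$, so
$r\le1/\gamma$. Conversely,
\[
 \Var_\mu\le r\,\cD+(1+\kappa r)W_\cR+(1+\lambda r)W_\cS,
\]
and~\eqref{local} gives the upper bound in~\eqref{main2}.\qed

\subsection{Proof of Corollary~\ref{cor}}\label{p_cor}

By~\eqref{main1}, $1/c\le1/\kappa+1/\phi$ and $c/\phi\le1+\kappa/\gamma_\cR$.
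By~\eqref{id}, $c<\kappa$. Rearranging gives~\eqref{cor1}. Next,
\[
 r=\frac1{\phi_\kappa^\lambda}\Bigl\{1-\frac{C_\kappa^\lambda}{\kappa\mu(\cR)}
 -\frac{C_\kappa^\lambda}{\lambda\mu(\cS)}\Bigr\}\le\frac1{\phi_\kappa^\lambda},
 \qquad C_\kappa^\lambda\le\min(C_\kappa^\infty,C_\infty^\lambda).
\]
Both bounds in~\eqref{main2} increase with $r$, so~\eqref{cor2} follows.\qed

\subsection{Overlapping sets}\label{overlap}

This subsection serves only for the comparison with~\cite{BGM}. Let
$\cX=\cR\cup\cS$ with overlap allowed and $\cR\setminus\cS\ne\emptyset$. Take
$\lambda<\infty$, and use~\eqref{phi} as the definition of
$\phi^*_{\cR,\lambda}$. Section~\ref{p_mean} is unchanged. In
Section~\ref{p_gap}, the right side of~\eqref{local} becomes $2\cD$, and the
variance decomposition becomes
\[
 B\le\Var_\mu\le B+W_\cR+W_\cS.
\]
The first inequality is Cauchy--Schwarz against the centred function
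$\one_\cR/\mu(\cR)-\one_\cS/\mu(\cS)$, whose variance is
$[1-\mu(\cR\cap\cS)]/[\mu(\cR)\mu(\cS)]$. For the second, bound $\Var_\mu(f)$
by the sum of~\eqref{bias} and its analogue on $\cS$, minimize over $t$, and
use $\mu(\cR)+\mu(\cS)\ge1$. So Theorem~\ref{main} holds with a factor $2$
before the maximum.

Assume~\eqref{regime} with the exit rate of $\cR\setminus\cS$ in place of
$\phi^*_\cR$. This rate bounds $\phi^*_{\cR,\lambda}$ from above,
by~\eqref{phi}. The killing time $\mathcal T=\ell_\cS^{-1}(\sigma_\lambda)$
exceeds $\tau_{\cS,\lambda}$ by at most $\sigma_\lambda$. As before we get
$1/\gamma\sim\mu(\cR)\mu(\cS)/C_\kappa^\lambda$ and
$\EE_{\mu_\cR}[\mathcal T]\sim\mu(\cR)/C_\kappa^\lambda$, which is Theorem 1
of~\cite{BGM}.

\section{Around the eigenfunction expansion}

\subsection{Proof of Theorem~\ref{law}}\label{p_law}

Let $\phi=\phi_1<\phi_2\le\cdots$ be the eigenvalues of $A$, with orthonormal
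eigenfunctions $u_j$ and $u_1>0$. Then $h=u_1/\mu_\cR(u_1)$. The operator $-A$
is the generator of the chain defining $\gamma_{\cR,\lambda}$, minus a
nonnegative killing rate. Hence
\[
 \langle g,Ag\rangle_\cR\ge\gamma_{\cR,\lambda}\Var_{\mu_\cR}(g).
\]
Apply this to $u_1$, and then to a nonzero centred combination of $u_1$ and
$u_2$. We get
\begin{equation}\label{two}
 \mu_\cR(u_1)^2\ge1-\eps,\qquad \phi_2\ge\gamma_{\cR,\lambda}.
\end{equation}

i) We have $\Var_{\mu_\cR}(h)=\mu_\cR(u_1)^{-2}-1$ and
$\PP_{\mu_\cR}(\tau>t)=\sum_j\mu_\cR(u_j)^2e^{-\phi_jt}$, where the weights sum
to one. Both claims follow from~\eqref{two}.

ii) Write
\[
 e^{-tA}(x,y)=\mu_\cR(y)\sum_je^{-\phi_jt}u_j(x)u_j(y)
 =e^{-\phi t}u_1(x)\mu_\cR(u_1)\,\mu^*(y)\,[1+\theta(x,y)],
\]
where $\theta$ is the ratio of the terms $j\ge2$ to the first term. We have
$\sum_ju_j(x)^2=1/\mu_\cR(x)$ and, by~\eqref{two},
$\mu_\cR(x)u_1(x)^2\ge(1-\eps)\zeta^*$. So Cauchy--Schwarz gives
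\[
 |\theta(x,y)|\le
 \frac{e^{-(\phi_2-\phi)t}}{u_1(x)u_1(y)\sqrt{\mu_\cR(x)\mu_\cR(y)}}
 \le\frac{e^{-(1-\eps)\gamma_{\cR,\lambda}t}}{(1-\eps)\zeta^*}=:\eta.
\]
The condition $t>T_{\delta,\cR,\lambda}$ means $\eta<\delta/(2+\delta)$. The
ratio in ii) equals $[1+\theta(x,y)]/[1+\mu^*(\theta(x,\cdot))]$, so it differs
from $1$ by at most $2\eta/(1-\eta)<\delta$.

iii) By ii), the law of $Y(T)$ given $\tau>T$ lies between $(1-\delta)\mu^*$
and $(1+\delta)\mu^*$. Apply the Markov property at time $T$ and
$\PP_{\mu^*}(\tau>t-T)=e^{-\phi(t-T)}$.\qed

\begin{remark}
Theorem 2.17 of~\cite{BG} also records a bound on $\EE_\nu[\tau]$, which we
have not needed. For completeness, here is their argument, which
follows~\cite{AB}. Removing the killing gives
$e^{-tA}(x,y)\le(1+e^{-\gamma_{\cR,\lambda}t}/\zeta_\cR)\mu_\cR(y)$. By i),
$\EE_\nu[\tau]\le t+(1+e^{-\gamma_{\cR,\lambda}t}/\zeta_\cR)/\phi$. Choosing
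$e^{-\gamma_{\cR,\lambda}t}=\eps\zeta_\cR$ yields
$\phi\,\EE_\nu[\tau]\le1+\eps+\eps\ln(1/(\eps\zeta_\cR))$.
\end{remark}

\subsection{Proof of Theorem~\ref{therm}}\label{p_therm}

For $z\in\cX$ and $y\in\cR$,
\[
 \PP_z(\tau_1\text{ is good},\,X(\tau_1)=y)
 =\int_{T_\cR}^\infty\kappa e^{-\kappa t}\,\PP_z(Y(t)=y,\ \tau>t)\,dt.
\]
By the Markov property at $\tau_\cR$, this measure in $y$ is a positive mixture
of the measures $e^{-tA}(x,\cdot)$ with $x\in\cR$ and $t>T_\cR$. It is nonzero
for each $z$, so $\tau_\delta$ is almost surely finite. By the Markov property
at the successive marks, $\PP_\nu(X(\tau_\delta)=\cdot)$ restricted to $\cR$ is
also such a mixture. Theorem~\ref{law}\,ii) holds for each normalized
component, hence for the normalized mixture. The case of $\cS$ is symmetric.

For the tail bound, condition on $X$. Let $\Lambda$ be the intensity measure of
the marks, so that $\Lambda[0,t]\ge(\kappa\wedge\lambda)t$. Given the position
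of one mark, the positions at which the next mark would fail to be good have
$\Lambda$-measure at most $\kappa T_\cR+\lambda T_\cS=\xi$. The probability
that $[0,t]$ contains exactly $n$ marks, none of them good, is therefore at
most $e^{-\Lambda[0,t]}\xi^n$. Sum over $n\ge0$.\qed

\end{document}
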